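# Short proofs of the orbit rigidity matrix theorem and the half-turn flex theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulze and Whiteley proved that the kernel and cokernel of the orbit rigidity matrix are the fully symmetric infinitesimal motions and self-stresses of a framework. We prove this for arbitrary group actions from one virtual work identity, with no representation theory and no case analysis. We also give a short, self-contained proof of their headline application: an isostatic graph in 3-space, realized generically with a half-turn that fixes no vertex or edge, has a finite flex. This proof does not invoke the symmetric Asimow–Roth theorem or count trivial motions. Beyond linear algebra, we use only the local existence of solutions of a smooth ordinary differential equation.

## 1. Statements

Let $G=(V,E)$ be a finite simple graph, and let a group $S\le O(d)$ act on $G$ by automorphisms. Vertices and edges may have nontrivial stabilizers. The group acts orthogonally on $(\mathbb R^d)^V$ by $(x\cdot u)_{xi}=xu_i$, with fixed subspace
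$$X=\{u:\ u_{xi}=xu_i\ \text{ for all } x\in S,\ i\in V\}.$$
Configurations, velocities and forces in $X$ are called *symmetric*. So are functions on $E$ that are constant on orbits. (In [1] the term is "fully symmetric".)

The *rigidity matrix* $R(p)=R_G(p)$ of a configuration $p$ and its transpose are given by
$$(R(p)u)_{ij}=\langle p_i-p_j,\,u_i-u_j\rangle,\qquad (R(p)^T\omega)_i=\sum_{j:\,ij\in E}\omega_{ij}(p_i-p_j).$$
Their kernels are the *infinitesimal motions* and the *self-stresses* of $(G,p)$.

### The orbit matrix

Choose a set $V_0$ of representatives of the vertex orbits. For $a\in V_0$, let $U_a\subseteq\mathbb R^d$ be the subspace fixed by the stabilizer $S_a$. Let the columns of $M_a$ be any basis of $U_a$, and put $c=\sum_a\dim U_a$. For $z=(z_a)_{a\in V_0}\in\mathbb R^c$, define
$$(Lz)_{xa}=xM_az_a\qquad(x\in S,\ a\in V_0).$$
This is well defined because $S_a$ fixes $M_az_a$. Every $u\in X$ has $u_a\in U_a$ and is determined by these values. Thus $L:\mathbb R^c\to X$ is an isomorphism.

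Choose a set $E_0$ of representatives of the edge orbits, each of the form $e=\{a,xb\}$ with $a,b\in V_0$ and $x\in S$. For $p\in X$, the *orbit matrix* $O=O_G(p)$ has $c$ columns and one row for each $e\in E_0$, given by
$$(Oz)_e=(p_a-xp_b)^TM_az_a+(p_b-x^{-1}p_a)^TM_bz_b .$$
This is Definition 5.1 of [1], whose two cases are $a\ne b$ and $a=b$.

**Theorem 1** ([1, Theorems 6.1 and 8.3]). *Let $p\in X$.*

*(a) For $z\in\mathbb R^c$, we have $Oz=0$ if and only if $Lz$ is an infinitesimal motion of $(G,p)$.*

*(b) For $\lambda\in\mathbb R^{E_0}$, let $\omega:E\to\mathbb R$ take the value $\lambda_e/|Se|$ on the orbit $Se$. Then $\lambda^TO=0$ if and only if $\omega$ is a self-stress of $(G,p)$.*

*These correspondences identify $\ker O$ with the symmetric infinitesimal motions, and $\ker O^T$ with the symmetric self-stresses.*

The stress in [1] is $|S|\omega$, as we check in Section 5.

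### Finite flexes

A *symmetry-preserving finite flex* of $(G,p)$ is a continuous path $q:[0,1]\to X$ with $q(0)=p$ such that:

- all edge lengths are constant;
- for some pair of vertices, the distance differs from its initial value for all $t>0$.

We use Schulze's definition of genericity [2, 7], as does [1]. A configuration $p\in X$ is *generic* if every minor of the rigidity matrix of the complete graph that vanishes at $p$ vanishes on all of $X$. We need only the immediate consequence
$$\operatorname{rank}R_H(q)\le \operatorname{rank}R_H(p)\quad\text{for every graph $H$ on $V$ and every } q\in X. \tag{G}$$

**Theorem 2.** *Let $d=3$, and let $S$ be generated by a half-turn that fixes no vertex and exactly $\beta$ edges of $G$. Suppose $|E|+\beta\le 3|V|-6$. Then $(G,p)$ has a symmetry-preserving finite flex for every generic $p\in X$.*

The case $\beta=0$, $|E|=3|V|-6$ is Theorem 7.5 of [1], the result displayed in its introduction. It includes Bricard's line-symmetric octahedra.

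## 2. Previous proofs, and what is new

**Theorem 1.** Part (a) is a direct computation in [1]. Tanigawa [8] presents it in the language of gain graphs.

The work lies in part (b). The only proof I know of this explicit correspondence for arbitrary actions is the original one [1, §8.1]. It computes the force that each edge orbit exerts on each vertex. This takes two lemmas, three types of edge orbit, a comparison of conjugate stabilizers, and adapted bases obtained from the Great Orthogonality Theorem.

A related approach block-diagonalizes the rigidity matrix [4, 5, 6]. The blocks are then matched with orbit matrices, for Abelian groups in [9] and for non-free cyclic actions in the plane in [10].

**Theorem 2.** The proof in [1] is a count that rests on three outside results:

1. Generic symmetric configurations span the space if any symmetric configuration does [7].
2. The symmetric trivial motions then form a space of dimension two.
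3. Schulze's symmetric version [2] of the Asimow–Roth theorem [3], whose proof uses the block-diagonalization.

Schicho [11, §4] gives an expository account by counting variables and equations. Owen and Schulze [12, §5] extend the third result, by comparing the edge maps of $G$ and of the complete graph. The recent paper [13, §3.4] obtains the rank criterion for symmetric rigidity by combining [1] and [2].

**What is new.** The contribution is the proofs.

- For Theorem 1(b), we never compute the force at a vertex in orbit coordinates. The force field is symmetric, so it vanishes as soon as it does no work on symmetric velocities. This replaces both lemmas of [1, §8.1], and the weights $1/|Se|$ appear without any cases.
- For Theorem 2, we compare $G$ with a family of tetrahedra sharing an edge. This makes results 1 and 2 unnecessary.
- In place of result 3, we move along the infinitesimal motion nearest to a fixed symmetric vector. Uniqueness of the nearest point keeps the path symmetric.

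The statements are also slightly more general. The configuration need not be injective, and Theorem 2 allows fixed edges. Our proof of Theorem 1(a) is the original computation, with its two cases merged.

**Credit for the ingredients.** Identity (1) below is the familiar equivariance of the rigidity matrix [4, 5, 6]. Testing a symmetric force only against symmetric velocities is the idea of Palais's principle of symmetric criticality [14]. Obtaining finite motions from constant rank is the idea of Asimow and Roth [3]. Eliminating stresses at vertices of degree three is standard in rigidity theory. No result from these sources is assumed below.

## 3. Proof of Theorem 1

Since each $x\in S$ preserves inner products,
$$\big(R(q)(x\cdot u)\big)_{xe}=\big(R(q)u\big)_e\qquad\text{for all } q\in X,\ u\in(\mathbb R^d)^V,\ e\in E. \tag{1}$$

Write $R=R(p)$ and $u=Lz$. For $e=\{a,xb\}\in E_0$, apply $x$ to both factors of the second term of $(Oz)_e$. This gives
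$$(Oz)_e=\langle p_a-p_{xb},u_a\rangle+\langle p_{xb}-p_a,u_{xb}\rangle=(Ru)_e .$$
By (1), $Ru$ is constant on edge orbits, so it equals $(Oz)_e$ on the whole orbit $Se$. This proves (a).

For (b), let $F=R^T\omega$. Summing orbit by orbit gives the virtual work identity
$$\langle F,Lz\rangle=\langle\omega,RLz\rangle=\sum_{e\in E_0}|Se|\,\frac{\lambda_e}{|Se|}\,(Oz)_e=\lambda^TOz .$$
So $\lambda^TO=0$ if and only if $F$ is orthogonal to $X$. But $F$ itself lies in $X$, because
$$F_{xi}=\sum_{j:\,ij\in E}\omega_{xi,xj}\,(p_{xi}-p_{xj})=xF_i .$$
Hence $F$ is orthogonal to $X$ if and only if $F=0$. ∎

## 4. Proof of Theorem 2

The following lemma holds for every $d$ and $S$.

**Lemma 3.** *Let $p\in X$ be generic, and let $u$ be a symmetric infinitesimal motion of $(G,p)$. If $\langle p_i-p_j,u_i-u_j\rangle\ne0$ for some vertices $i,j$, then $(G,p)$ has a symmetry-preserving finite flex.*

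*Proof.* For $q\in X$, let $v(q)$ be the point of $\ker R(q)$ nearest to $u$. The group $S$ acts by isometries that fix $u$ and, by (1), preserve $\ker R(q)$. The nearest point is unique, so $v(q)\in X$.

Choose edges whose rows form a basis of the row space of $R(p)$. Let $B=B(q)$ consist of the corresponding rows of $R(q)$. For $q\in X$ near $p$ these rows remain independent, so by (G) they remain a basis. Therefore
$$v(q)=u-B^T(BB^T)^{-1}Bu$$
is a smooth vector field on a neighbourhood of $p$ in $X$, and $v(p)=u$.

Solve $\dot q=v(q)$ in $X$ with $q(0)=p$. The vector of squared edge lengths has derivative $2R(q)v(q)=0$, so it is constant. The derivative of $\|q_i-q_j\|^2$ at $t=0$ is $2\langle p_i-p_j,u_i-u_j\rangle\neq0$. Restrict to a short interval $[0,\varepsilon]$ and rescale time. ∎

*Proof of Theorem 2.* Take the third coordinate axis as the axis of the half-turn. Label the vertices $1,1',\dots,k,k'$ so that the half-turn exchanges $a$ and $a'$.

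Let $H$ consist of the edge $11'$ together with the complete graphs on $\{1,1',a,a'\}$ for $a=2,\dots,k$. The half-turn preserves $H$. There are $3k-2$ edge orbits, represented by $11'$ and by $a1$, $a1'$, $aa'$ for $a\geq2$.

Define $q\in X$ by $q_1=(1,0,0)$ and $q_a=(0,1,a)$ for $a\ge2$. Each tetrahedron $q_1q_{1'}q_aq_{a'}$ is nondegenerate. So every vertex other than $1,1'$ meets exactly three edges of $H$, in linearly independent directions. A self-stress of $(H,q)$ must vanish on all these edges, and then also on the one remaining edge $11'$.

By (G), $(H,p)$ has no nonzero self-stress either. Theorem 1(b) now gives $\operatorname{rank}O_H(p)=3k-2$.

The matrix $O_G(p)$ has only $(|E|+\beta)/2\le3k-3$ rows. Hence some $z$ satisfies
$$O_G(p)z=0,\qquad O_H(p)z\ne0 .$$
By Theorem 1(a), $u=Lz$ is a symmetric infinitesimal motion of $(G,p)$, and $\langle p_i-p_j,u_i-u_j\rangle\ne0$ for some edge $ij$ of $H$. Apply Lemma 3. ∎

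## 5. Relation to the original formulations

The proofs above are complete. This section checks the normalization in [1] and recovers the general flex criterion used there.

### The stress coefficients

In [1], $p$ is injective, so the stabilizer of the vertex $a$ is also that of the point $p_a$. Our $U_a$ is therefore the space called $U(p_a)$ there.

Theorem 8.3 of [1] has $S$ finite. It assigns the stress $\alpha_e\lambda_e$ to $e=\{a,xb\}$, where
$$\alpha_e=\begin{cases}2\,|S_a\cap S_{xb}|&\text{if $a=b$ and $yxa=x^{-1}a$ for some $y\in S_a$,}\\ |S_a\cap S_{xb}|&\text{otherwise.}\end{cases}$$

This number is the order of the stabilizer of the unordered edge $e$. Indeed, $S_a\cap S_{xb}$ is the subgroup fixing both ends. It has index two in that stabilizer if some element exchanges the ends, and index one otherwise. An exchange requires $a=b$, and the exchanging elements are then the products $xy$ with $y\in S_a$ and $xyxa=a$. These exist exactly in the first case above.

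Hence $\alpha_e=|S|/|Se|$, and the stress in [1] is $|S|\omega$. So Theorem 1(b) gives Theorem 8.3 of [1] with its exact coefficients.

### The general flex criterion

An infinitesimal motion is *trivial* if $u_i=Ap_i+t$ for all $i$, with $A$ skew-symmetric and $t\in\mathbb R^d$.

**Corollary 4** (Schulze [2]; [1, Theorem 7.1]). *Let $p\in X$ be generic and affinely span $\mathbb R^d$. If $(G,p)$ has a nontrivial symmetric infinitesimal motion $u$, then it has a symmetry-preserving finite flex.*

*Proof.* By Lemma 3, it suffices to prove the classical fact that $u$ is trivial if $\langle p_i-p_j,u_i-u_j\rangle=0$ for all pairs $i,j$.

Fix a vertex $o$, and put $P_i=p_i-p_o$ and $W_i=u_i-u_o$. The equations for the pairs $io$, $jo$ and $ij$ give
$$\langle W_i,P_j\rangle=-\langle P_i,W_j\rangle .$$
Choose a basis $(P_j)_{j\in J}$ of $\mathbb R^d$, and define $A$ by $AP_j=W_j$ for $j\in J$. The displayed equation shows that $A$ is skew-symmetric. For all $i\in V$ and $j\in J$, it also gives
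$$\langle W_i,P_j\rangle=-\langle P_i,AP_j\rangle=\langle AP_i,P_j\rangle .$$
So $W_i=AP_i$ for all $i$, and $u$ is trivial. ∎

Finally, let $m$ be the dimension of the space of symmetric trivial motions. If $|E_0|<c-m$, then $\dim\ker O>m$, so Theorem 1(a) supplies a nontrivial symmetric infinitesimal motion. This is the counting rule [1, Theorem 7.2].
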